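# TRIMMING ONLY WHAT IS CONTAMINATED: ORACLE EFFICIENCY AND ITS LIMITS IN THE ELLIPTICAL MODEL

Claude

*Autonomous unpublished manuscript*

In the elliptical model with gross errors, Cuesta-Albertos, Matrán and Mayo-Iscar obtained $n^{1/2}$-consistent estimators with maximal breakdown point from a likelihood restricted to the minimum volume ellipsoid. We ask whether one can use instead the whole region that the outliers do not reach, without knowing it.

We construct affine equivariant estimators with maximal breakdown point, needing no smoothness beyond finite Fisher information. A first family is asymptotically normal at every law of the model. It is fully efficient without contamination, is never less efficient than the earlier estimators, and approaches the bound of an oracle who knows the support of the outliers. A second estimator attains the oracle bound for every contaminating distribution, outside a set of sample sizes whose harmonic series grows as slowly as prescribed. Under a mild condition on the outliers there are no exceptions. This is best possible: for no estimator can the harmonic series always be made to converge. For normal and Student families it suffices that the outliers avoid some open set of probability greater than $1/2$.

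## 1. Introduction.

A common route to robust estimation of location and dispersion is to select a region believed to be free of outliers, and then to apply an efficient method to the data in it. Cuesta-Albertos, Matrán and Mayo-Iscar [6] took this route with the minimum volume ellipsoid (MVE) as the region and maximum likelihood as the method. Their gross error model (GEM) is $\mathbb P=(1-\pi)\mathbb P_\theta+\pi Q$, where $\mathbb P_\theta$ is elliptical and $Q$ gives no mass to the MVE, $A$, of $\mathbb P$. Their main result, Theorem 3.3 in [6], gives asymptotic normality at rate $n^{1/2}$ for a twice continuously differentiable generator. Under contamination, the covariance is the inverse of the information $J(A)$ carried by the data in $A$. The breakdown point (BP) of the MVE is preserved.

The set $A$ holds half of the data, while the outliers may occupy a small part of its complement. If $U$ is the complement of the support of $Q$, an oracle who is told $U$ has the larger information $J(U)$. Three questions arise:

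- Can an estimator that does not know $U$ attain $J(U)$ and keep the maximal BP?
- Must the clean region contain the MVE?
- How much smoothness is needed?

For $\pi=0$ the first question is well studied. Gervini [12] combined maximal BP with full efficiency at the normal distribution by adaptive reweighting. Related procedures are those of Gervini and Yohai [13], Marazzi and Yohai [19] and Maronna and Yohai [20], and Li and Jin [17] choose the trimming level adaptively. With outliers present, oracle properties are known when $\pi\to0$ (Dalalyan and Minasyan [8]) or when the outliers escape to infinity (Klooster and Nielsen [15]). Outliers in the far tails can be handled with small bias (Kanamori and Fujisawa [14]). We know of no result that reaches $J(U)$ for a fixed $\pi>0$ and a fixed $Q$ overlapping the model.

The closest work comes from multiple testing. Efron [11] fits a normal null by a truncated likelihood on a prescribed interval. Nguyen and Matias [22] estimate the weight of a uniform component when the other component vanishes on an unknown interval. They obtain the rate $n^{1/2}$ and the oracle bound, and conjecture that no estimator attains that bound.

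Our answer to the first question has three parts. Theorem 3.2 improves the covariance in [6] to $J(V_\varepsilon)^{-1}$, where $A\subset V_\varepsilon\uparrow U$ as a tuning constant $\varepsilon$ decreases to zero. Theorem 3.3 reaches $J(U)^{-1}$ for every $Q$, apart from a very sparse set of sample sizes. Theorem 3.4 shows that the unrestricted statement, for every $Q$ and every sample size, is false. This is the analogue for the elliptical model of the conjecture in [22]. As to the other questions, for analytic generators it suffices that $\mathbb P(U)>1/2$, which is sharp. Second derivatives, the tail condition Gp of [6] and the assumption of nonsingular information are not needed.

Several devices are borrowed. The final step is a one-step version of the truncated likelihood estimator of [6], and the use of a small first block of data goes back to Bickel [1]. The negative result uses a change of measure as in Brown and Low [4], and a category argument of a kind familiar in testing (see Dembo and Peres [10] and Sutherland [24]). Related phenomena appear in Bickel [2] and in Ritov and Bickel [23].

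Section 2 presents the model, the estimators and the oracle bound. Section 3 contains the main results and Section 4 discusses them. Proofs are collected in the Appendix.

Throughout, $X_1,\dots,X_n$ are i.i.d. in $\mathbb R^p$, with $p$ fixed and empirical distribution $P_n$, and $\mathbb Ph=\int h\,d\mathbb P$. We write $\Theta=\mathbb R^p\times\mathcal M^+_{p\times p}$, $\theta=(\mu,\Sigma)$, $\theta_0=(0,\mathrm{Id})$, $\|x\|_\Sigma^2=x^T\Sigma^{-1}x$ and $\mathcal E(\theta,r)=\{x:\|x-\mu\|_\Sigma\le r\}$. The distance from $x$ to a set $S$ in this norm is $d_\Sigma(x,S)$. The open Euclidean ball is $B(x,r)$, and $I_S$ is the indicator of $S$. A slab is a set $\{x:|v^Tx-a|\le t\}$ with $\|v\|=1$. A loss is bowl-shaped if it is nonnegative and its sublevel sets are convex and symmetric.

## 2. Likelihood estimation on an estimated clean region.

**Definition 2.1.** The law $\mathbb P_\theta$ has density $f_\theta(x)=|\Sigma|^{-1/2}g(\|x-\mu\|^2_\Sigma)$, where the known generator $g$ satisfies:

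**(G)** $g$ is nonincreasing and locally absolutely continuous on $[0,\infty)$, $g(t)<g(0)$ for $t>0$, and, with $\rho=-2g'/g$,
$$\int\|x\|^2(1+\|x\|^2)\,\rho^2(\|x\|^2)\,g(\|x\|^2)\,dx<\infty .$$

We use a nonnegative Borel version of $\rho$, equal to zero where $g=0$. Condition (G) follows from the hypotheses of Theorem 3.3 in [6], and is assumed from now on.

Let $\ell_\theta$ be the score and $\mathcal I(\theta)$ the Fisher information. Under (G), the map $\theta\mapsto f_\theta^{1/2}$ is continuously differentiable in $L_2$, with derivative $\ell_\theta f_\theta^{1/2}/2$ (see [3], and Section 2.3 of [6]). Hence $\theta\mapsto f_\theta$ is continuously differentiable in $L_1$, and
$$\omega(t):=\sup_{\|\theta-\theta_0\|\le t}\int\|\ell_\theta f_\theta-\ell_{\theta_0}f_{\theta_0}\|\,dx\to0\qquad(t\to0).$$

**Definition 2.2.** Let $\mathbb P=(1-\pi)\mathbb P_\theta+\pi Q$ with $0\le\pi<1/2$. Let $F$ be the support of the measure $\pi Q$, and let $U=F^c$ be the *clean region*. The class $\mathcal G$ consists of the laws whose MVE is unique and has zero mass under $\pi Q$. If $g$ is real analytic on $[0,\infty)$, $\mathcal P$ is the union of $\mathcal G$ and the class of laws with $\mathbb P(U)>1/2$. Otherwise $\mathcal P=\mathcal G$.

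An MVE of $\mathbb P$ is a closed ellipsoid of least volume among those of probability at least $1/2$. Thus $\mathcal G$ is the class treated in Theorem 3.3 of [6]. Normal and Student generators are analytic.

Put $c=1-\pi$, $\eta=(c,\theta)$ and $\nu_\eta=c\mathbb P_\theta$. Define $r(c)$ by $\mathbb P_{\theta_0}(B(0,r(c)))=1/(2c)$, and let $A$ be the interior of $\mathcal E(\theta,r(c))$. For $\mathbb P\in\mathcal G$, the set $A$ is the interior of the MVE, because central ellipsoids maximize $\mathbb P_\theta$ among sets of given volume. In that case $A\subset U$.

### 2.1. *Identifiability on a ball.*

Call an open ball *identifying* for $\theta$ if it is centered at $\mu$. When $g$ is analytic, call every open ball identifying.

**Proposition 2.1.** *Let $B$ be identifying for $\theta$. Then the constant $1$ and the components of $\ell_\theta$ are linearly independent in $L_2(\mathbb P_\theta|_B)$. Moreover, there is $a>0$ such that, for all $\eta'\in(0,1]\times\Theta$,*
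$$\sup\{|\nu_{\eta'}(E)-\nu_\eta(E)|:E\subset B\text{ an ellipsoid}\}\ge a\min\{1,\|\eta'-\eta\|\}.\tag{2.1}$$

Proposition 3.1 will show that $\eta$, and hence $U$, is determined by $\mathbb P\in\mathcal P$. The inequality $\mathbb P(U)>1/2$ cannot be made nonstrict. If $g$ is analytic and $\theta,\theta'$ differ only in location, the law with density proportional to $\max(f_\theta,f_{\theta'})$ has two representations. In each, $U$ is a half-space of probability $1/2$.

### 2.2. *The estimators.*

Fix $\varepsilon\in[0,1)$ and a nondecreasing sequence of integers $k=k_n\ge2$ such that
$$k_n\to\infty,\qquad k_n=O(\log\log n),\qquad k_n^2\,\omega(n^{-1/3})\to0.\tag{2.2}$$
Every sufficiently slow sequence qualifies. Put
$$m=\lceil n/k\rceil,\qquad\lambda=kn^{-1/2},\qquad\tau=k^2n^{-1/2}.$$
Let $P'$ be the empirical distribution of the first $m$ observations, and $P''$ that of the others.

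*Step 1: initial estimate.* Say that $\eta'\in(0,1]\times\Theta$ *fits* on an open set $W$ if $|P'(E)-\nu_{\eta'}(E)|\le\lambda$ for every ellipsoid $E\subset W$.

If $g$ is not analytic, let $W$ be the interior of the sample MVE of the first block, contracted by the factor $1/2$ about its center. If $g$ is analytic, let $W$ be a union of as few open ellipsoids as possible, subject to $P'(W)\ge1/2-\lambda$ and to the existence of a parameter that fits on $W$. In both cases let $\tilde\eta=(\tilde c,\tilde\theta)$ be a parameter that fits on $W$.

*Step 2: flagging.* With $\tilde B(x)=\{y:\|y-x\|_{\tilde\Sigma}\le1/k\}$, let
$$\hat F=\{x:P'(\tilde B(x))-\nu_{\tilde\eta}(\tilde B(x))>\tau\}.$$

*Step 3: retained region.* If $\varepsilon=0$ or $\hat F=\varnothing$, let $\hat V^0=\mathcal E(\tilde\theta,k)\setminus\hat F$. Otherwise put
$$\hat u(x)=\min\{d_{\tilde\Sigma}(x,\hat F),(1+\|x-\tilde\mu\|_{\tilde\Sigma})^{-1}\},\qquad\tilde A=\mathcal E(\tilde\theta,r(\tilde c)-2/k).$$
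In this case $\hat V^0$ is the set $\{\hat u>\varepsilon\sup\hat u\}$, together with $\tilde A$ if $\tilde A\cap\hat F=\varnothing$. Finally, $\hat V$ consists of the $x\in\hat V^0$ for which $t=\|x-\tilde\mu\|^2_{\tilde\Sigma}$ satisfies $g(t)>0$ and $(1+t)\rho(t)\le k$.

*Step 4: scoring.* Take one scoring step for the likelihood truncated to $\hat V$:
$$\tilde s=(\ell_{\tilde\theta}-\mathbb P_{\tilde\theta}(\ell_{\tilde\theta}\mid\hat V))I_{\hat V},\qquad\tilde J=\tilde c\,\mathbb P_{\tilde\theta}\tilde s\tilde s^T,\qquad\theta_n^*=\tilde\theta+\tilde J^{-1}P''\tilde s .$$

*Step 5: safeguard.* Let $\mathcal E(\bar\theta_n,1)$ be a smallest ellipsoid covering $\lfloor(n+p+1)/2\rfloor$ observations. Set $\hat\theta_n^\varepsilon=\theta_n^*$ if Steps 1–4 are well defined and
$$n^{-1}\bar\Sigma_n\le\Sigma_n^*\le n\bar\Sigma_n,\qquad\|\mu_n^*-\bar\mu_n\|_{\bar\Sigma_n}\le n,\qquad\mathbb P_{\theta_n^*}(S)\le2P_n(S)+n^{-1/4},\tag{2.3}$$
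the last for every slab or complement of a slab $S$. Otherwise set $\hat\theta_n^\varepsilon=\bar\theta_n$.

All choices are made by a universally measurable rule, applied in the coordinates in which the first $p+1$ affinely independent observations form the standard simplex (compare [5]). Every step is then affine equivariant.

### 2.3. *Information and the oracle bound.*

For a set $V$ with $\mathbb P_\theta(V)>0$, put
$$s_V=(\ell_\theta-\mathbb P_\theta(\ell_\theta\mid V))I_V,\qquad J(V)=(1-\pi)\,\mathbb P_\theta s_Vs_V^T .$$
This is the matrix $\mathcal I_t^{**}(\theta,V)$ in (2.20) of [6]. Since
$$h^TJ(V)h=c\min_a\int_V(h^T\ell_\theta-a)^2\,d\mathbb P_\theta,\tag{2.4}$$
$J(V)$ increases with $V$. By Proposition 2.1 it is nonsingular when $V$ contains an identifying ball. In particular, $J(U)$ is nonsingular throughout $\mathcal P$.

Knowledge of $U$ does not allow one to do better than $J(U)^{-1}$. For a direction $h$ and a bounded $w\ge0$ vanishing on $U$, let $\mathbb P_t^{h,w}$ be the probability proportional to $(1+tw)(c\mathbb P_{\theta+th}+\pi Q)$. For small $t\ge0$ it has parameter $\theta+th$ and clean region $U$.

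**Proposition 2.2.** *Let $\mathbb P\in\mathcal P$, let $L$ be a bounded continuous bowl-shaped loss, and let $T_n$ be any estimators. Then*
$$\sup_{\mathcal H}\liminf_n\max_{(h,w)\in\mathcal H}E_{\mathbb P^{h,w}_{1/\sqrt n}}L(\sqrt n(T_n-\theta)-h)\ge EL(N(0,J(U)^{-1})),$$
*where $\mathcal H$ ranges over finite sets of pairs.*

## 3. Robustness and asymptotic efficiency.

The first result gives the finite sample BP. It also gives a bound that does not deteriorate with $n$ and assumes nothing about $Q$.

**Theorem 3.1 (Robustness).** *Let $0\le\varepsilon<1$.*

1. *At every sample of size $n>p$ in general position, $\hat\theta_n^\varepsilon$ has BP $\lfloor(n-p+1)/2\rfloor/n$, the largest possible for an affine equivariant estimator.*
2. *For each $\theta$ and $\pi<1/2$ there is a compact $K\subset\Theta$ such that, under $(1-\pi)\mathbb P_\theta+\pi Q$, the probability that $\hat\theta_n^\varepsilon\in K$ tends to one uniformly over all $Q$.*

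### 3.1. *The initial estimate.*

**Proposition 3.1.** *For every $\mathbb P\in\mathcal P$ there is $C<\infty$ such that, with probability tending to one, $\tilde\eta$ is defined and $\|\tilde\eta-\eta\|\le C\lambda$.*

### 3.2. *Asymptotic distribution.*

For $0<\varepsilon<1$ we define a subset $V_\varepsilon$ of $U$. If $\pi=0$, it is $\mathbb R^p$. If $\pi>0$, let
$$u(x)=\min\{d_\Sigma(x,F),(1+\|x-\mu\|_\Sigma)^{-1}\},$$
and let $V_\varepsilon$ be the set $\{u>\varepsilon\sup u\}$, together with $A$ if $A\subset U$.

**Theorem 3.2 (Every law and every sample size).** *Let $0<\varepsilon<1$ and $\mathbb P\in\mathcal P$. Then $J(V_\varepsilon)$ is nonsingular, and*
$$\sqrt n(\hat\theta_n^\varepsilon-\theta)\to N(0,J(V_\varepsilon)^{-1})\quad\text{in law}.$$
*Moreover:*

1. *If $\pi=0$, then $J(V_\varepsilon)=\mathcal I(\theta)$.*
2. *If $\mathbb P\in\mathcal G$, then $J(V_\varepsilon)\ge J(A)$.*
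3. *$J(V_\varepsilon)\uparrow J(U)$ as $\varepsilon\downarrow0$.*

By items 1 and 2, the covariance is at most each of those in Theorem 3.3 of [6].

For $\varepsilon=0$ we shall refer to the following weak form of the standardness condition of set estimation (see [7]):

**(T)** There is $a>0$ such that $Q(B(x,t))\ge\exp(-t^{-a})$ for all small $t$ and all $x\in F$ with $\|x\|\le1/t$.

It holds for finitely many point masses, and for uniform laws on compact smooth submanifolds. It also holds for densities on a finite union of convex bodies that vanish at most polynomially at the boundary.

**Theorem 3.3 (Oracle efficiency).** *Let $\varepsilon=0$, $q=p^2+3p+3$ and $\mathbb P\in\mathcal P$.*

1. *$\hat\theta_n^0-\theta=O_P(k_n^q\,n^{-1/2})$.*
2. *There are a set $\mathcal N\subset\mathbb N$ and nonrandom sets $V_n$, with $\mathbb P_\theta(U\setminus V_n)\to0$, such that*
$$\sum_{n\in\mathcal N,\ n\le N}\frac1n\le C_p\,k_N^q\qquad\text{for all }N,\tag{3.1}$$
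*and $\sqrt n\,J(V_n)^{1/2}(\hat\theta_n^0-\theta)\to N(0,\mathrm{Id})$ in law as $n\to\infty$ outside $\mathcal N$. In particular, for every bounded continuous bowl-shaped loss $L$,*
$$\limsup_{n\notin\mathcal N}EL(\sqrt n(\hat\theta_n^0-\theta))\le EL(N(0,J(U)^{-1})).\tag{3.2}$$
3. *If $\pi=0$ or $Q$ satisfies (T), then $\sqrt n(\hat\theta_n^0-\theta)\to N(0,J(U)^{-1})$ in law along all $n$.*

By (2.2), $\mathcal N$ has logarithmic density zero. Since $k_n$ may diverge arbitrarily slowly, $k_n^q$ in items 1 and 2 can be made of smaller order than any prescribed sequence tending to infinity. In each normal limit above, $\tilde J$ is consistent for the corresponding information matrix, so Wald confidence regions are asymptotically valid.

**Remark 3.1.** The dependence on the order of the data can be removed by a median device (compare [21]). Compute the estimate for all $n!$ orderings, and measure distances between results by the total variation distance between the corresponding laws $\mathbb P_\theta$. To each result assign the least radius of a ball about it containing more than half of the results. Then average the results whose radius is least.

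This estimator is symmetric and affine equivariant. If more than half of the results lie within $r$ of a point, those averaged lie within $3r$ of it. The linear term in (A.3) below is symmetric in the observations, and total variation is locally equivalent to the Euclidean metric. Markov's inequality therefore preserves Theorems 3.2 and 3.3. Theorem 3.1 is preserved because compact subsets of $\Theta$ have compact convex hulls in $\Theta$.

### 3.3. *The limits of adaptation.*

The margin $\varepsilon$ in Theorem 3.2 and the exceptional set in Theorem 3.3 cannot be removed. This is already so for the first coordinate $\mu^1$ of the location.

Take $L(x)=1-e^{-x^2/2}$, let $Z$ be standard normal, and put $\sigma^2(\mathbb P)=(J(U)^{-1})_{11}$. The *regret* of estimators $T_n$ of $\mu^1$ is
$$\operatorname{reg}(\mathbb P)=\limsup_N\frac1N\sum_{n\le N}E_{\mathbb P}L(\sqrt n(T_n-\mu^1))-EL(\sigma(\mathbb P)Z).$$
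Neither equivariance nor regularity is required of $T_n$.

**Theorem 3.4 (No exact adaptation).** *Let $g$ be strictly decreasing.*

1. *Suppose that $\operatorname{reg}(\mathbb P)\le0$ for all $\mathbb P\in\mathcal G$ with finite $F$. Then there are $\mathbb P\in\mathcal G$ and a set of sample sizes of upper density one along which $\sqrt n|T_n-\mu^1|\to\infty$ in probability.*
2. *There is $\delta_0>0$, depending only on $g$ and $p$, such that $\sup_{\mathbb P\in\mathcal G}\operatorname{reg}(\mathbb P)\ge\delta_0$ for all estimators $T_n$.*

A set whose harmonic series converges has density zero, and deleting it does not change the regret. Hence:

**Corollary 3.1.** *Let $g$ be strictly decreasing. No estimator satisfies (3.2) at every $\mathbb P\in\mathcal G$ with exceptional sets for which $\sum_{n\in\mathcal N}1/n<\infty$.*

## 4. Discussion.

Together, Theorem 3.3 and Corollary 3.1 settle the first question of the Introduction. The harmonic series of the exceptional sample sizes can be made to grow arbitrarily slowly, but cannot be made bounded. The same holds for the factor by which the rate $n^{1/2}$ is missed, by item 1 of Theorem 3.4. Item 2 of that theorem shows that the convergence $J(V_\varepsilon)\uparrow J(U)$ cannot be made uniform in $Q$ by any other procedure. One must choose between the rate $n^{1/2}$ at every law and exact oracle efficiency.

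The reason is that a piece of contamination of mass slightly above $n^{-1/2}$ biases an efficient estimator but cannot be reliably removed. Each piece is in this critical range only during a short interval of $\log n$, which gives (3.1). An infinite sequence of ever smaller pieces makes such intervals recur.

The gain can be large. In the bivariate normal model, Table 1 of [6] gives location efficiency 0.1531 for the estimator based on the MVE, and 0.8821 after the largest enlargement considered there. Here it is 1. If $\mathbb P_\theta(F)=0$, as for finitely many point masses, then $J(U)=(1-\pi)\mathcal I(\theta)$. Under (T), the estimator $\hat\theta_n^0$ is then as efficient as maximum likelihood computed with the outliers identified.

The results are pointwise in $\mathbb P$, for fixed $p$ and known $g$. They describe what is statistically attainable. The slow sequence $k_n$ and the search in Step 1 were chosen for the proofs, and we make no claim about computing time or performance in moderate samples.

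## APPENDIX: PROOFS

By equivariance we take $\theta=\theta_0$, except in the proof of Theorem 3.4. We write $f,\ell,\nu$ for $f_\theta,\ell_\theta,\nu_\eta$, and $R=\pi Q$. Constants $C$ may depend on $\mathbb P$, and "w.h.p." means with probability tending to one.

Ellipsoids, slabs and unions of a bounded number of ellipsoids form Vapnik–Chervonenkis classes. Over each of them, the empirical distribution of $j$ observations deviates from the sampled law by $O_P(j^{-1/2})$, uniformly in that law. Since $m^{-1/2}=o(\lambda)$, w.h.p. $|P'-\mathbb P|\le\lambda$ on each such class. Note also that $k^a\lambda\to0$ for every $a$.

**Lemma A.1.**

1. *For $\beta,v>0$, the set of $\theta'$ with $\mathbb P_{\theta_0}(\mathcal E(\theta',1))\ge\beta$ and $\operatorname{vol}\mathcal E(\theta',1)\le v$ is relatively compact in $\Theta$.*
2. *Suppose that $\theta_j$ leaves every compact subset of $\Theta$. Along a subsequence there are slabs $S_j$ such that either their widths tend to zero and $\mathbb P_{\theta_j}(S_j)\to1$, or they are centered at $0$, their widths tend to infinity and $\mathbb P_{\theta_j}(S_j)\to0$.*

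*Proof.* Thin slabs have uniformly small $\mathbb P_{\theta_0}$-probability. So in item 1 the shortest axis is bounded below, and the volume then bounds the longest. The ellipsoid also meets a fixed ball.

For item 2, under $\mathbb P_{\theta_j}$ the projection $v^TX$ has the law of $v^T\mu_j+(v^T\Sigma_jv)^{1/2}Y$, with $Y$ a fixed continuous variable. If the least eigenvalue of $\Sigma_j$ tends to zero, use its eigenvector. If the largest tends to infinity, use its eigenvector. In the remaining case use $v=\mu_j/\|\mu_j\|$. □

**Proof of Proposition 2.1.** First let $B$ be centered at $0$. We may shrink it so that $f>0$ on $B$. In the direction $h=(b,H)$, with $H$ symmetric,
$$h^T\ell(x)=\rho(\|x\|^2)(b^Tx+\tfrac12x^THx)-\tfrac12\operatorname{tr}H .$$
Suppose that this is a.e. constant on $B$. By (G), $\rho>0$ on a set of positive measure in every interval $(0,t)$. The odd part gives $b=0$, and constancy on spheres gives $H=\beta\,\mathrm{Id}$. If $\beta\ne0$, then $tg'(t)/g(t)$ is constant near zero, so $g$ is a multiple of a power of $t$ there. This contradicts $0<g(0)<\infty$ and $g(t)<g(0)$. Hence $h=0$.

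Next suppose that $c'f_{\theta'}=cf$ on $B$. The function $f$ has a strict maximum at $0$, while $f_{\theta'}$ does not decrease along the segment from $0$ to $\mu'$. So $\mu'=0$, and evaluation at $0$ gives $c'|\Sigma'|^{-1/2}=c$. Thus $g(t\|v\|^2_{\Sigma'})=g(t)$ for unit vectors $v$ and small $t$. If some $\|v\|_{\Sigma'}\ne1$, iteration gives $g(t)=g(0)$ for small $t$, which is false. Hence $\eta'=\eta$.

If $g$ is analytic, it is positive and $f_{\theta'}$ and $\ell$ are analytic on $\mathbb R^p$. An identity on any ball extends to a centered ball, so both conclusions hold for every ball.

If (2.1) fails, there are $\eta_j\neq\eta$ for which its left side is $o(\min\{1,\|\eta_j-\eta\|\})$. No subsequence has $c_j\to0$. Nor can a subsequence of $\theta_j$ leave every compact set. Otherwise, by Lemma A.1 and along a further subsequence, some small ball in $B$ of positive $\nu$-mass would have $\nu_{\eta_j}$-mass tending to zero. In the case of thin slabs, choose it away from their limiting hyperplane, if there is one. Every limit point of $\eta_j$ agrees with $\eta$ on $B$, so $\eta_j\to\eta$.

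Let $(a,h)$ be a limit point of $(\eta_j-\eta)/\|\eta_j-\eta\|$. Differentiability in $L_1$ gives $\int_E(a+ch^T\ell)f\,dx=0$ for every ellipsoid $E\subset B$. This contradicts linear independence. □

**Proof of Proposition 2.2.** We use Theorem 25.21 of [25]. It gives the stated bound, with covariance $\mathbb P\psi\psi^T$, whenever the scores of the paths form a convex cone and the parameter has a gradient $\psi$ with components in their closed linear span.

Put $z=d\nu/d\mathbb P$, which equals $1$ on $U$. The path $\mathbb P_t^{h,w}$ is differentiable in quadratic mean, being a marginal of such a path on the space that also records which component was sampled. Its score is $zh^T\ell+w-\mathbb Pw$, and these scores form a convex cone.

The function $\psi=J(U)^{-1}s_U$ has inner product $h$ with this score, so it is a gradient. The closed linear span contains $zh^T\ell+v-\mathbb Pv$ for every $v\in L_2(\mathbb P)$ vanishing on $U$. The choice $v=h^T(\mathbb P_\theta(\ell\mid U)-z\ell)I_F$ gives $h^Ts_U$. Finally, $\mathbb P\psi\psi^T=J(U)^{-1}$. □

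**Proof of Theorem 3.1.** The joint BP of $\bar\theta_n$ is $\lfloor(n-p+1)/2\rfloor/n$ (Theorem 3.1 of [18]), and no affine equivariant estimator of dispersion exceeds this value [9]. By the first two conditions in (2.3), $\hat\theta_n^\varepsilon$ stays in a compact set whenever $\bar\theta_n$ does. This proves item 1.

For item 2, fix a ball of $\nu$-mass greater than $1/2$. W.h.p. its volume bounds that of $\mathcal E(\bar\theta_n,1)$, which has $\mathbb P_\theta$-probability at least $1/2-\pi-o_P(1)$. By Lemma A.1, $\bar\theta_n$ lies w.h.p. in a fixed compact set.

If $\theta_n^*$ is accepted, then w.h.p. $\mathbb P_{\theta_n^*}(S)\le2\mathbb P_\theta(S)+\pi+1/2$ for all slabs and their complements. As $\pi+1/2<1$, item 2 of Lemma A.1 confines $\theta_n^*$ to a compact set. All these bounds are uniform in $Q$. □

**Proof of Proposition 3.1.** W.h.p., $\eta$ fits on every open subset of $U$. Suppose that $W\cap U$ contains a ball from a fixed finite collection of identifying balls. On that ball both $\eta$ and $\tilde\eta$ fit, so the left side of (2.1) is at most $2\lambda$, and the result follows. We show that this situation occurs w.h.p.

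*Nonanalytic $g$.* The sample MVE of the first block converges to $\bar A$ (Proposition 3.1 of [6]). Indeed, its volume is at most $\operatorname{vol}A+o_P(1)$, because $\mathbb P(tA)>1/2$ for $t>1$. Its probability is at least $1/2-o_P(1)$. By Lemma A.1 and upper semicontinuity, every limit point is an MVE of $\mathbb P$. So w.h.p. $W$ lies in $A$ and contains a fixed centered ball.

*Analytic $g$, with $\mathbb P(U)>1/2$.* Choose a union $W_0\subset U$ of $j_0$ open balls with $\mathbb P(W_0)=1/2+2\delta$, where $\delta>0$. W.h.p. $W_0$ is admissible in Step 1. Then $W$ is a union of at most $j_0$ ellipsoids, and $\mathbb P(W)\ge1/2-2\lambda$. Hence $\nu(W\cap W_0)\ge\delta$, and one of at most $j_0^2$ convex pieces of $W\cap W_0$ has $\nu$-mass at least $\delta/j_0^2$.

Since $f$ is bounded, this piece has volume bounded below. It lies in a fixed bounded set, so it contains a ball of fixed radius. Therefore it contains one of finitely many fixed balls.

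*Analytic $g$, with $\mathbb P\in\mathcal G$.* W.h.p. $A$ is admissible. Then $W$ is a single ellipsoid, and $\nu(W)\ge1/2-\pi-2\lambda$.

If $0\notin W$, then $W$ lies in a half-space through $0$, and $\nu(W\setminus A)\le\nu(A^c)/2=(1/2-\pi)/2$. If $0\in W$, then $W$ meets each ray from $0$ in an initial segment. Integrating along rays gives $\nu(W\cap A)\ge\nu(W)\mathbb P_\theta(A)\ge\nu(W)/2$. In both cases $\nu(W\cap A)\ge(1/2-\pi)/2-2\lambda$, and we conclude as before. □

By Proposition 3.1, w.h.p. $\nu_{\tilde\eta}$ is within $C\lambda$ of $\nu$ in total variation. So the statistic in Step 2 differs from $R(\tilde B(x))$ by at most $C\lambda\le\tau/2$, uniformly in $x$. Thus, w.h.p. and for all $x$,
$$R(\tilde B(x))>2\tau\ \Longrightarrow\ x\in\hat F\ \Longrightarrow\ R(\tilde B(x))>\tau/2.\tag{A.1}$$
In particular, $\hat F$ lies within distance $2/k$ of $F$.

The last trimming in Step 3 removes a set whose $\mathbb P_{\tilde\theta}$-probability tends to zero, and it bounds the score. Hence
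$$\mathbb P_\theta(\hat V^0\setminus\hat V)=o_P(1),\qquad\sup_x\|\tilde s(x)\|\le Ck\quad\text{w.h.p.}\tag{A.2}$$

Step 5 accepts $\theta_n^*$ w.h.p. whenever $\theta_n^*-\theta=o_P(n^{-1/4})$. This is because $\mathbb P_\theta\le2\mathbb P$ and $\bar\theta_n$ stays in a compact set. It therefore suffices to study $\theta_n^*$.

Let $Z_i$ be the indicator that $X_i$ was drawn from the elliptical component.

**Lemma A.2.** *Along a sequence of sample sizes, let $V_n$ be nonrandom sets for which the least eigenvalue of $J(V_n)$ is bounded away from zero. Suppose that $\mathbb P_\theta(\hat V\triangle V_n)=o_P(1)$, and that $R(\hat V)\le k^{-2}n^{-1/2}$ w.h.p. Then $\tilde J-J(V_n)=o_P(1)$,*
$$\sqrt n(\theta_n^*-\theta)=J(V_n)^{-1}n^{-1/2}\sum_{i=1}^nZ_is_{V_n}(X_i)+o_P(1),\tag{A.3}$$
*and $\sqrt nJ(V_n)^{1/2}(\theta_n^*-\theta)\to N(0,\mathrm{Id})$ in law.*

*Proof.* Write $s_n=s_{V_n}$. By (2.4), $\mathbb P_\theta(V_n)$ is bounded away from zero. The maps $\theta'\mapsto f_{\theta'}^{1/2}$ and $\theta'\mapsto\ell_{\theta'}f_{\theta'}^{1/2}$ are continuous in $L_2$. Hence
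$$\|\tilde sf_{\tilde\theta}^{1/2}-s_nf^{1/2}\|_2=o_P(1),$$
which gives $\tilde J-J(V_n)=o_P(1)$. Also $\|\tilde s(f_{\tilde\theta}^{1/2}-f^{1/2})\|_2=O_P(k\lambda)$, so $\mathbb P_\theta\|\tilde s-s_n\|^2=o_P(1)$.

Given the first block, the vectors $\tilde s(X_i)-Z_is_n(X_i)$, $i>m$, are i.i.d. Their second moment is $c\mathbb P_\theta\|\tilde s-s_n\|^2+R\|\tilde s\|^2=o_P(1)$. Their mean is $c\mathbb P_\theta\tilde s+R\tilde s$, and $R\tilde s=O_P(k^{-1}n^{-1/2})$ by (A.2).

We have $\mathbb P_{\tilde\theta}\tilde s=0$ and $\mathbb P_{\tilde\theta}\tilde s\ell_{\tilde\theta}^T=\tilde J/\tilde c$. Expanding $f$ about $f_{\tilde\theta}$ in $L_1$ and using (2.2), we get
$$c\mathbb P_\theta\tilde s=(c/\tilde c)\tilde J(\theta-\tilde\theta)+O_P(k\lambda\,\omega(C\lambda))=\tilde J(\theta-\tilde\theta)+o_P(n^{-1/2}).$$
Chebyshev's inequality now gives
$$P''\tilde s=\tilde J(\theta-\tilde\theta)+\frac1{n-m}\sum_{i>m}Z_is_n(X_i)+o_P(n^{-1/2}).$$
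Since $m/n\to0$, (A.3) follows. The summands are centered, have covariance $J(V_n)$ and are bounded in norm by $\|\ell(X_i)\|Z_i+C$. So Lindeberg's condition holds. □

**Proof of Theorem 3.2.** The set $V_\varepsilon$ is open and nonempty, and it contains $A$ if $\mathbb P\in\mathcal G$. So it contains an identifying ball, and $J(V_\varepsilon)$ is nonsingular. Items 1–3 follow from (2.4), since $u>0$ exactly on $U$. By (A.2) and Lemma A.2, it remains to show that $\mathbb P_\theta(\hat V^0\triangle V_\varepsilon)=o_P(1)$ and that $\hat V^0\subset U$ w.h.p.

If $\pi=0$, then $\hat F=\varnothing$ w.h.p. by (A.1), and both claims are immediate.

Let $\pi>0$, $x\in F$ and $t>0$. The ball $B(x,t)$ has positive $R$-mass. It is covered by $O(k^p)$ balls of radius $1/(2k)$ with centers in it. For large $n$ one of these has $R$-mass greater than $2\tau$, and w.h.p. its center belongs to $\hat F$.

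Together with (A.1) and compactness, this shows that $d_{\tilde\Sigma}(\cdot,\hat F)\to d_\Sigma(\cdot,F)$ locally uniformly, in probability. Hence $\sup|\hat u-u|=o_P(1)$. Since $u=0$ on $F$, w.h.p. $\{\hat u>\varepsilon\sup\hat u\}$ is contained in $U$.

A positive level set of a distance function is Lebesgue null. Indeed, the gradient has norm one a.e. where the function is positive, and vanishes a.e. on any level set. Thus $\{u=\varepsilon\sup u\}$ is null, and $\{\hat u>\varepsilon\sup\hat u\}$ converges to $\{u>\varepsilon\sup u\}$ in $\mathbb P_\theta$-measure.

Finally, $r(\cdot)$ is Lipschitz near $c$, because the radial density is continuous and positive at $r(c)$. Since $\lambda=o(1/k)$, w.h.p. $\tilde B(x)\subset A$ for every $x\in\tilde A$, and $\tilde A$ converges to $A$. If $A\subset U$, (A.1) shows that w.h.p. $\tilde A$ is included in $\hat V^0$ and lies in $U$. If the open set $A$ meets $F$, then w.h.p. $\tilde A$ meets $\hat F$ and is not included. □

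**Proof of Theorem 3.3.** For each $k$, partition $[-2k,2k)^p$ into $D_k\le C_pk^{p(p+3)}$ cells of diameter at most $\gamma=k^{-p-2}$. W.h.p., for every $x\in\mathcal E(\tilde\theta,k)$, the set $\tilde B(x)$ lies in this cube and
$$B(x,k^{-1}-\gamma)\subset\tilde B(x)\subset B(x,k^{-1}+\gamma).\tag{A.4}$$
At sample size $n$, call a cell of the partition for $k_n$ *heavy* if its $R$-mass exceeds $2\tau$. Call it *light* if its $R$-mass is at most $k^{-2}n^{-1/2}/D_k$. If $x\in\hat V$, the cell containing $x$ lies in $\tilde B(x)$. So by (A.1),
$$\text{w.h.p., no heavy cell meets }\hat V.\tag{A.5}$$

*Item 1.* By (A.5), $R(\hat V)\le2\tau D_k$, so $R\tilde s=O_P(k^qn^{-1/2})$. Also $\mathbb P_\theta\tilde s=O_P(k\lambda)$ and $(P''-\mathbb P)\tilde s=O_P(kn^{-1/2})$.

Let $B$ be an identifying ball whose closure lies in $U$. W.h.p. $B\subset\hat V^0$. By monotonicity and the first paragraph of the proof of Lemma A.2, applied to $\hat V\cap B$, we have $\tilde J\ge J(B)-o_P(1)$. Item 1 follows.

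*Item 2.* Let $\mathcal N$ be the set of $n$ at which some cell is neither heavy nor light. Fix $k$ and a cell of mass $y>0$. The sample sizes with $k_n=k$ at which this cell is neither heavy nor light satisfy
$$\frac1{k^2D_ky}<\sqrt n\le\frac{2k^2}y .$$
Their reciprocals sum to at most $1+2\log(2k^4D_k)$, whatever $y$ is. Summing over the cells and over $k\le k_N$ gives (3.1).

Let $n\notin\mathcal N$. By (A.5), w.h.p. $\hat V$ is covered by light cells, so $R(\hat V)\le k^{-2}n^{-1/2}$. Let $H$ be the union of the heavy cells, and put
$$V_n=\{x:d(x,H)>1/k\},$$
with $d$ the Euclidean distance. Heavy cells meet $F$, so $V_n$ eventually contains every compact subset of $U$. Hence $\mathbb P_\theta(U\setminus V_n)\to0$ and $J(V_n)\ge J(U)-o(1)$.

Let $x\in\mathcal E(\tilde\theta,k)$. If $d(x,H)<k^{-1}-2\gamma$, then $\tilde B(x)$ contains a heavy cell, by (A.4), and $x\in\hat F$. If $d(x,H)>k^{-1}+\gamma$, then $\tilde B(x)$ is covered by light cells and $x\notin\hat F$. So within $\mathcal E(\tilde\theta,k)$, the sets $\hat V^0$ and $V_n$ differ only on $H^{k^{-1}+2\gamma}\setminus H^{k^{-1}-2\gamma}$, where $H^r=\{x:d(x,H)<r\}$.

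Kneser's inequality [16] states that $\operatorname{vol}H^{tr}\le t^p\operatorname{vol}H^r$ for $t\ge1$. (For finite $H$, contract each Voronoi cell towards its site; the general case follows by exhaustion.) The shell therefore has volume at most
$$\Big[\Big(\frac{1+2k\gamma}{1-2k\gamma}\Big)^p-1\Big](5k)^p=O(1/k).$$
As $f$ is bounded, $\mathbb P_\theta(\hat V\triangle V_n)=o_P(1)$, and Lemma A.2 applies. Anderson's lemma, by which the expectation of a bowl-shaped loss under a centered normal law increases with the covariance, gives (3.2).

*Item 3.* Condition (T) is affine invariant, up to a change of $a$. W.h.p., every $x\in F\cap\mathcal E(\tilde\theta,k)$ satisfies, by (T) and (2.2),
$$R(\tilde B(x))\ge R(B(x,1/(2k)))\ge\pi\exp(-(2k)^a)>2\tau .$$
So $\hat V^0\subset U$ w.h.p., which is trivial when $\pi=0$. Also, w.h.p. $\hat V^0$ contains any given compact subset of $U$. Apply Lemma A.2 with $V_n=U$. □

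**Proof of Theorem 3.4.** Let $\theta_t=(te_1,\mathrm{Id})$ for $|t|<1$, and let $B$ be a large closed ball centered at $0$. Let $\mathcal X$ be the set of pairs $(t,R)$, where $R$ is a purely atomic positive measure with $R(B)=0$ and total mass $\pi<1/4$. To such a pair we attach the law $(1-\pi)\mathbb P_{\theta_t}+R$.

Metrize $\mathcal X$ by the sum of $|t-t'|$ and the total variation distance. It is an open subset of a complete metric space, so Baire's theorem holds in it. The pairs with finitely supported $R$ are dense.

If $B$ is large enough, all these laws belong to $\mathcal G$. Indeed, their MVEs have uniformly bounded volume and $\mathbb P_{\theta_t}$-probability at least $1/4$, so they lie in $B$ by Lemma A.1. There the law is $(1-\pi)\mathbb P_{\theta_t}$, and strict monotonicity of $g$ makes the MVE unique.

For integers $M,N_0\ge1$, let $\mathcal O(M,N_0)$ be the set of pairs whose law satisfies
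$$\frac1N\sum_{n\le N}\mathbb P^n(\sqrt n|T_n-t|\le M)<M^{-2}\qquad\text{for some }N\ge N_0.\tag{A.6}$$
This set is open, since each probability in the sum is upper semicontinuous on $\mathcal X$.

*Claim. For each $M$ there is $\delta=\delta(M)>0$, not depending on $T_n$, with the following property. If $\operatorname{reg}\le\delta$ at all pairs with finitely supported $R$, then every $\mathcal O(M,N_0)$ is dense.*

Let $O\subset\mathcal X$ be open and nonempty. Choose a finitely supported $R$ and a nondegenerate compact interval $T$ with $T\times\{R\}\subset O$. Put $\mathbb P_t^*=c\mathbb P_{\theta_t}+R$, where $c=1-\pi$, and
$$\iota=\mathbb P_{\theta_0}\big[\rho^2(\|x\|^2)(x^1)^2\big],\qquad\psi(x)=\rho(\|x\|^2)x^1/\iota,\qquad\psi_t(x)=c^{-1}\psi(x-te_1)I_U(x).$$
The family $\mathbb P_t^*$ is differentiable in quadratic mean, with information $c\iota$. Here $J(U)=c\mathcal I(\theta_t)$, which by symmetry is block diagonal with location block $c\iota\,\mathrm{Id}$. So $\sigma^2(\mathbb P_t^*)=\sigma^2:=1/(c\iota)\le4/(3\iota)$. Define
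$$\Delta_{n,t}=n^{-1/2}\sum_{i\le n}\psi_t(X_i),\qquad\xi_{n,t}=\sqrt n(T_n-t)-\Delta_{n,t}.$$

*(a) Small regret forces approximate linearity.* Let $\Pi$ be the uniform prior on $T$. The Bernstein–von Mises theorem (Theorem 10.1 of [25]) requires differentiability in quadratic mean, positive information, a prior density that is positive and continuous at $t$, and uniformly consistent tests. The tests exist because $\mathbb P_t^*(x^1\le0)$ is continuous and strictly decreasing in $t$.

So under $\mathbb P_t^*$, for interior $t$, the posterior law of $\sqrt n(t'-t)$ is within $o_P(1)$ in total variation of $N(\Delta_{n,t},\sigma^2)$. The posterior expected loss of $T_n$ is therefore $EL(\sigma Z)+\phi(\xi_{n,t})+o_P(1)$, where
$$\phi(x)=(1+\sigma^2)^{-1/2}\big(1-e^{-x^2/(2+2\sigma^2)}\big).$$
By bounded convergence, the Bayes risk is
$$\int E_tL(\sqrt n(T_n-t))\,d\Pi=EL(\sigma Z)+\int E_t\phi(\xi_{n,t})\,d\Pi+o(1).$$
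Average over $n\le N$. By the hypothesis and the reverse Fatou lemma, the upper limit of the left side is at most $EL(\sigma Z)+\delta$. We have $\phi(1)\ge1/K$, with $K$ depending only on $\iota$. By Fatou's lemma there is $t\in T$ with
$$\liminf_N\frac1N\sum_{n\le N}(\mathbb P_t^*)^n(|\xi_{n,t}|>1)\le K\delta.\tag{A.7}$$
Fix this $t$.

*(b) A small perturbation produces a large bias.* Since $g$ is strictly decreasing and absolutely continuous, $\rho>0$ on a set of positive measure beyond any radius. So there is a bounded set $D$, at distance greater than $1$ from $B$, with $\beta=\mathbb P_{\theta_0}(D)>0$, on which $\psi$ is bounded and at least some $\psi_0>0$. These objects depend only on $g$ and $p$.

Let $G$ be $\mathbb P_t^*$ conditioned on $(D+te_1)\cap U$, and put
$$\mathbb P_N'=(1-bN^{-1/2})\mathbb P_t^*+bN^{-1/2}G .$$
For large $N$ and $N/(4M^2)\le n\le N$, the variable $\Delta_{n,t}$ has under $\mathbb P_N'$ mean at least $b\psi_0/(2M)$ and variance at most $1+4/(3\iota)$. By Chebyshev's inequality we can fix $b$, depending only on $M$, $g$ and $p$, so that $|\Delta_{n,t}|\le M+1$ has probability at most $1/(4M^2)$.

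The second moment of $d\mathbb P_N'/d\mathbb P_t^*$ is at most $1+b^2/(Nc\beta)$. The Cauchy–Schwarz inequality gives, for $n\le N$,
$$(\mathbb P_N')^n(|\xi_{n,t}|>1)\le e^{b^2/\beta}\,\big[(\mathbb P_t^*)^n(|\xi_{n,t}|>1)\big]^{1/2}.$$
Choose $\delta$ so that $e^{b^2/\beta}(2K\delta)^{1/2}\le1/(4M^2)$. The event $\sqrt n|T_n-t|\le M$ implies $|\xi_{n,t}|>1$ or $|\Delta_{n,t}|\le M+1$. The sample sizes $n<N/(4M^2)$ contribute at most $1/(4M^2)$ to the average in (A.6). By (A.7) and Jensen's inequality, that average, computed under $\mathbb P_N'$, is at most $3/(4M^2)$ for arbitrarily large $N$.

*(c) The perturbation can be made atomic.* Replace $G$ by the empirical distribution of $j$ independent draws from $G$. Averaged over these draws, the law of $n\le N$ observations is within $N^2/j$ in total variation of $(\mathbb P_N')^n$. Indeed, the two samples can be coupled to agree unless some draw is used twice.

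For $j>4M^2N^2$, some realization therefore satisfies (A.6). The corresponding pair is within $2bN^{-1/2}$ of $(t,R)$, so it lies in $O$ when $N$ is large. This proves the Claim.

Under the hypothesis of item 1, Baire's theorem gives a pair in $\bigcap_M\mathcal O(M,M)$. For each $M$ there is then $N_M\ge M$ such that $\mathbb P^n(\sqrt n|T_n-t|\le M)<1/M$ for at least $(1-1/M)N_M$ of the integers $n\le N_M$. The union over $M$ of these finite sets has upper density one. Along it, $\sqrt n|T_n-t|\to\infty$ in probability.

For item 2, the clean region of every law in $\mathcal X$ contains the interior of $B$. So $\sigma(\mathbb P)$ is bounded on $\mathcal X$, and $EL(\sigma(\mathbb P)Z)\le\bar r$ for some $\bar r<1$. Choose $M$ with $(1-M^{-2})L(M)\ge(1+\bar r)/2$. Either the regret exceeds $\delta(M)$ at some law of $\mathcal X$, or there is a pair in $\bigcap_{N_0}\mathcal O(M,N_0)$. At such a pair the regret is at least $(1-\bar r)/2$. Take $\delta_0=\min\{\delta(M),(1-\bar r)/2\}$. □

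**Remark A.1.** Item 1 does not depend on the presence of atoms. Assume its hypothesis instead for the $Q$ whose density is bounded away from zero on a finite union of closed cubes and vanishes elsewhere. Then the conclusion holds with an absolutely continuous $Q$.

To see this, let $\mathcal X$ consist of pairs $(\theta,R)$, with $\theta$ in a small ball about $\theta_0$ and $R$ absolutely continuous. Laws of the type just described are dense. Through such a law $\mathbb P$, take the family $\mathbb P(U)\mathbb P_\vartheta(\cdot\mid U)+\mathbb P(\cdot\cap F)$. For $\vartheta$ near $\theta$ its members are of the same type, and its Fisher information is their $J(U)$.

Step (a), with $\delta=0$, gives a point at which the lower limit in (A.7) is zero. The function $\psi_t$ is now the first coordinate of $J(U)^{-1}s_U$. Outside a large ball it has a nonzero odd part about the center, so a set $D$ as in step (b) exists, up to sign. The constant $b$ may now depend on $O$, and step (c) is not needed.
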